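\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\G}{\Gamma}

\title[A short proof of the KKT inequality]
{A Short Proof of the Koornwinder--Kostenko--Teschl Inequality
by Monotonicity in the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the inequality
\[
|g_n^{(\alpha,\beta)}(x)|\le
\left[\frac{(n+1)(n+\alpha+\beta+1)}{(n+\alpha+1)(n+\beta+1)}\right]^{1/4},
\qquad \alpha,\beta\ge0,
\]
for normalized weighted Jacobi functions, conjectured by Koornwinder,
Kostenko, and Teschl and recently established by Li. Two classical
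differentiation formulas show that the maximum of
\(|g_n^{(\alpha,\beta)}|\) does not increase with \(n\), and the
Cauchy--Schwarz inequality settles \(n=0\). The argument also gives the
best degree-independent constant for every pair of parameters and
answers Li's extremal question for Laguerre functions.
\end{abstract}

\maketitle

\section{Introduction}

Weighted bounds for Jacobi polynomials go back to Bernstein's estimate
in the Legendre case \cite[Theorem~7.3.3]{Szego1975}. Much of the later
work seeks constants that remain under control when the degree and both
parameters vary; see \cite{BaiLi2026,EMN1994,HS2014,Krasikov2007}. This
paper concerns one such bound, in which the weight is the square root of
the orthogonality weight.

Write \(P_n^{(\alpha,\beta)}\) for the Jacobi polynomial with
\(P_n^{(\alpha,\beta)}(1)=\binom{n+\alpha}{n}\). Given \(n\in\N_0\) and
\(\alpha,\beta\ge0\), consider the continuous function on \([-1,1]\)
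\begin{equation}\label{eq:def-g}
g_n^{(\alpha,\beta)}(x)=c_n\,w(x)\,P_n^{(\alpha,\beta)}(x),
\end{equation}
where
\[
c_n=\left[\frac{\G(n+1)\G(n+\alpha+\beta+1)}
{\G(n+\alpha+1)\G(n+\beta+1)}\right]^{1/2},
\qquad
w(x)=\left(\frac{1-x}2\right)^{\alpha/2}
\left(\frac{1+x}2\right)^{\beta/2}.
\]
A factor with exponent zero is identically one. Throughout,
\(\|\cdot\|\) is the maximum norm on \([-1,1]\).

For integer parameters, \eqref{eq:def-g} is an entry of a unitary Wigner
matrix and so has modulus at most one. Haagerup and Schlichtkrull
\cite[Equation~(20)]{HS2014} improved this, still for integers, to
\begin{equation}\label{eq:target}
|g_n^{(\alpha,\beta)}(x)|\le T_{n,\alpha,\beta}:=
\left[\frac{(n+1)(n+\alpha+\beta+1)}
{(n+\alpha+1)(n+\beta+1)}\right]^{1/4}.
\end{equation}
The extension to real parameters was posed as
\cite[Conjecture~6.1]{KKT2018} by Koornwinder, Kostenko, and Teschl, who
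needed it for the dispersive decay of the discrete Laguerre evolution.
It was proved by Li \cite[Theorem~1.1]{Li2026}, and our aim is a
simpler proof.

\begin{theorem}[Li]\label{thm:main}
The bound \eqref{eq:target} is valid on \([-1,1]\) for all
\(n\in\N_0\) and all real \(\alpha,\beta\ge0\).
\end{theorem}

Li's proof \cite[Sections~2--7]{Li2026}, the only one known to us,
divides \([-1,1]\) into three parts. The middle part is covered by the
contour integral of \cite{HS2014}. On the outer parts a Sonin function
leads to the first lobe, whose height is estimated from an inverse
moment and an inequality for products with real zeros. A restriction on
the parameters then permits a comparison with \(T_{n,\alpha,\beta}\),
and \(n=0\) is treated separately.

All of the work in positive degree can be replaced by the following
fact.

\begin{theorem}[Monotonicity in the degree]\label{thm:monotone}
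Let \(\alpha,\beta>0\). Then
\(\|g_n^{(\alpha,\beta)}\|\le\|g_{n-1}^{(\alpha,\beta)}\|\) for every
\(n\ge1\). In particular,
\begin{equation}\label{eq:sharp}
\sup_{n\ge0}\|g_n^{(\alpha,\beta)}\|^2
=\|g_0^{(\alpha,\beta)}\|^2
=\frac{\G(\alpha+\beta+1)}{\G(\alpha+1)\G(\beta+1)}\,
\frac{\alpha^\alpha\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}}.
\end{equation}
\end{theorem}

Since
\begin{equation}\label{eq:T}
T_{n,\alpha,\beta}^4=1-\frac{\alpha\beta}{(n+\alpha+1)(n+\beta+1)}
\end{equation}
increases with \(n\), Theorem~\ref{thm:monotone} reduces
\eqref{eq:target} to the case \(n=0\).

Comparisons between extrema of consecutive degrees have a long history.
They were obtained by Szeg\H{o} \cite{Szego1950} for Legendre
polynomials, by Todd \cite{Todd1950} for the functions
\(\e^{-x/2}L_n(x)\), and by Sz\'asz \cite{Szasz1950,Szasz1951} for
ultraspherical polynomials and Hermite functions; see also Indritz
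\cite{Indritz1961}. We take from this work the idea of combining the
first-order relations between two consecutive functions with an
auxiliary quadratic expression. Our version compares only the global
maxima, and for this reason needs no information about zeros or the
ordering of critical points. Castillo \cite{Castillo2026} recently
proved monotonicity of the relative extrema of
\(P_n^{(\alpha,\beta)}(x)/P_n^{(\alpha,\beta)}(1)\). That result concerns
the polynomial without the weight and is not used here. We know of no
earlier statement of Theorem~\ref{thm:monotone}.

\paragraph{Further consequences.}
Letting \(\beta\to\infty\) in \eqref{eq:sharp} shows that, among the
normalized Laguerre functions with a given parameter, the one of degree
zero has the largest maximum. This was left open in
\cite[Section~13]{Li2026}.

\paragraph{Outline of the proof.}
Put \(u=g_n^{(\alpha,\beta)}\) and \(v=g_{n-1}^{(\alpha,\beta)}\). If the
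maximum of \(|u|\) exceeded that of \(|v|\), we could move from a maximum
point of \(|u|\) to a point with the same value of \(uv\) and a larger
value of \(u^2+v^2\). There one of \(|u|\), \(|v|\) would be larger
still, which is absurd. In degree zero, the derivative of \(g_0^2\) is a
difference of two beta densities, and its integral is estimated by
Cauchy--Schwarz.

\paragraph{Organization.}
Sections~\ref{sec:ladder}--\ref{sec:zero} contain the complete proofs of
both theorems. Section~\ref{sec:laguerre} deduces the Laguerre and
Bessel bounds, and Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries and the ladder relations}\label{sec:ladder}

Fix \(\alpha,\beta>0\) and \(n\ge1\), and abbreviate
\(P_k=P_k^{(\alpha,\beta)}\) and \(N=2n+\alpha+\beta\). We need two
textbook facts. The first is the symmetry
\cite[Equation~(4.1.3)]{Szego1975}, which in terms of \eqref{eq:def-g}
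reads
\begin{equation}\label{eq:reflection}
g_k^{(\alpha,\beta)}(-x)=(-1)^kg_k^{(\beta,\alpha)}(x).
\end{equation}
The second is the pair of differentiation formulas
\cite[Equation~(4.5.7)]{Szego1975}:
\begin{equation}\label{eq:classical}
\begin{aligned}
N(1-x^2)P_n'&=n(\alpha-\beta-Nx)P_n+2(n+\alpha)(n+\beta)P_{n-1},\\
N(1-x^2)P_{n-1}'&=(n+\alpha+\beta)
\bigl[(\alpha-\beta+Nx)P_{n-1}-2nP_n\bigr].
\end{aligned}
\end{equation}
The normalization \eqref{eq:def-g} makes these formulas symmetric.

\begin{lemma}[Ladder relations]\label{lem:ladder}
On \((-1,1)\), the functions \(u=g_n^{(\alpha,\beta)}\) and
\(v=g_{n-1}^{(\alpha,\beta)}\) satisfy
\begin{equation}\label{eq:ladder}
(1-x^2)u'=-au+bv,\qquad (1-x^2)v'=av-bu,
\end{equation}
where
\[
a(x)=\frac{Nx}2+\frac{\alpha^2-\beta^2}{2N},\qquad
b=\frac2N\sqrt{n(n+\alpha)(n+\beta)(n+\alpha+\beta)}.
\]
Hence
\begin{equation}\label{eq:quadratic}
(1-x^2)(uv)'=b\,(v^2-u^2),\qquad b\,(u^2+v^2)'=2a\,(uv)'.
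\end{equation}
\end{lemma}

\begin{proof}
We have
\[
(1-x^2)\frac{w'}{w}=-\frac{\alpha-\beta+(\alpha+\beta)x}2,
\qquad
\frac{c_n^2}{c_{n-1}^2}=\frac{n(n+\alpha+\beta)}{(n+\alpha)(n+\beta)}.
\]
Adding the first expression to \(n(\alpha-\beta-Nx)/N\) gives \(-a\), and
adding it to \((n+\alpha+\beta)(\alpha-\beta+Nx)/N\) gives \(a\). The
second expression gives
\[
\frac{2(n+\alpha)(n+\beta)}N\,\frac{c_n}{c_{n-1}}
=b=\frac{2n(n+\alpha+\beta)}N\,\frac{c_{n-1}}{c_n}.
\]
Thus \eqref{eq:classical} becomes \eqref{eq:ladder}. By
\eqref{eq:ladder}, \((1-x^2)(uv)'=b(v^2-u^2)\) and
\((1-x^2)(u^2+v^2)'=2a(v^2-u^2)\), which proves \eqref{eq:quadratic}.
\end{proof}

\section{Reduction to degree zero}\label{sec:monotone}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Let \(u,v\) be as in Lemma~\ref{lem:ladder}; both vanish at \(\pm1\).
Suppose that \(M:=\|u\|>\|v\|\). Choose \(x_0\in(-1,1)\) with
\(|u(x_0)|=M\), and put \(c=u(x_0)v(x_0)\). By \eqref{eq:reflection},
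replacing \((\alpha,\beta,x_0)\) with \((\beta,\alpha,-x_0)\) preserves
the two norms and reverses the sign of \(c\). We may therefore assume
\(c\ge0\).

The first identity in \eqref{eq:quadratic} gives \((uv)'(x_0)<0\), so
\(uv>c\) immediately to the left of \(x_0\). Since \((uv)(-1)=0\le c\),
there is \(x_1\in[-1,x_0)\) with
\[
(uv)(x_1)=c,\qquad uv>c\quad\text{on }(x_1,x_0).
\]
The function \(F=b(u^2+v^2)-2a(uv-c)\) is continuous on \([-1,1]\), and
the second identity in \eqref{eq:quadratic} gives
\[
F'=-2a'(uv-c)=-N(uv-c)<0\quad\text{on }(x_1,x_0).
\]
Hence \(F(x_1)>F(x_0)\). As \(uv=c\) at both points, this says that
\(u^2+v^2\) is larger at \(x_1\) than at \(x_0\). Consequently
\[
(M^2-u^2)(M^2-v^2)=M^4-M^2(u^2+v^2)+(uv)^2,
\]
which vanishes at \(x_0\), is negative at \(x_1\). This is impossible,
because \(|u|\le M\) and \(|v|\le M\). Thus \(\|u\|\le\|v\|\).

Formula \eqref{eq:sharp} follows, since \(g_0^{(\alpha,\beta)}=c_0w\) is
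largest where \((1-x)/2=\alpha/(\alpha+\beta)\).
\end{proof}

\section{The degree-zero estimate}\label{sec:zero}

For \(n=0\), inequality \eqref{eq:target} can be read off from
\cite[Lemma~4.1]{HS2014}, and it is also proved in
\cite[Section~7]{Li2026}. The following direct argument gives slightly
more. It uses the standard comparison of total variation with Hellinger
affinity \cite{Kraft1955}, whose one-line proof we include.

\begin{lemma}[Degree zero]\label{lem:zero}
For \(\alpha,\beta>0\),
\[
\|g_0^{(\alpha,\beta)}\|^4\le
1-\frac{\alpha\beta}{(\alpha+\frac12)(\beta+\frac12)}.
\]
\end{lemma}

\begin{proof}
For \(0\le t\le1\), let
\(f(t)=g_0^{(\alpha,\beta)}(1-2t)^2=c_0^2\,t^\alpha(1-t)^\beta\). Then
\(f'=p-q\), where \(p=\alpha f/t\) and \(q=\beta f/(1-t)\). Euler's beta
integral gives
\[
\int_0^1p=\int_0^1q=1,\qquad
\rho:=\int_0^1\sqrt{pq}
=\sqrt{\alpha\beta}\,
\frac{\G(\alpha+\frac12)\G(\beta+\frac12)}{\G(\alpha+1)\G(\beta+1)}.
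\]
Since \(f(0)=f(1)=0\), the Cauchy--Schwarz inequality yields
\[
2\max f\le\int_0^1|p-q|
\le\left[\int_0^1(\sqrt p-\sqrt q)^2
\int_0^1(\sqrt p+\sqrt q)^2\right]^{1/2}
=2\sqrt{1-\rho^2}.
\]
Finally, log-convexity of \(\G\) gives
\(\G(s+1)^2\le\G(s+\frac12)\G(s+\frac32)=(s+\frac12)\G(s+\frac12)^2\)
for \(s>0\). Therefore
\(\rho^2\ge\alpha\beta/[(\alpha+\frac12)(\beta+\frac12)]\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \(\alpha,\beta>0\), Theorem~\ref{thm:monotone},
Lemma~\ref{lem:zero}, and \eqref{eq:T} give
\[
\|g_n^{(\alpha,\beta)}\|^4\le\|g_0^{(\alpha,\beta)}\|^4
\le1-\frac{\alpha\beta}{(\alpha+\frac12)(\beta+\frac12)}
\le T_{n,\alpha,\beta}^4.
\]
When \(|x|<1\), both sides of \eqref{eq:target} are continuous in
\((\alpha,\beta)\in[0,\infty)^2\), so the inequality extends to
\(\alpha\beta=0\). Continuity in \(x\) then covers \(x=\pm1\).
\end{proof}

\section{Laguerre and Bessel bounds}\label{sec:laguerre}

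The constant in \eqref{eq:sharp} remains sharp in the Laguerre limit.
For \(\alpha>0\) and \(y\ge0\), let
\[
\mathcal L_n^{(\alpha)}(y)=
\left[\frac{n!\,y^\alpha\e^{-y}}{\G(n+\alpha+1)}\right]^{1/2}
L_n^{(\alpha)}(y),
\qquad
A_\alpha=\left[\frac{\alpha^\alpha\e^{-\alpha}}{\G(\alpha+1)}\right]^{1/2}.
\]

\begin{corollary}[Sharp Laguerre bound]\label{cor:laguerre}
For every \(\alpha>0\),
\[
\sup_{n\ge0,\ y\ge0}|\mathcal L_n^{(\alpha)}(y)|
=\mathcal L_0^{(\alpha)}(\alpha)=A_\alpha,
\qquad
\sup_{z\ge0}|J_\alpha(z)|\le A_\alpha.
\]
\end{corollary}

\begin{proof}
Let \(\beta\to\infty\) with \(n,\alpha,y\) fixed. Then
\(P_n^{(\alpha,\beta)}(1-2y/\beta)\to L_n^{(\alpha)}(y)\) by
\cite[Equation~(5.3.4)]{Szego1975}, and
\(\G(n+\alpha+\beta+1)/\G(n+\beta+1)\sim\beta^\alpha\). Hence
\(g_n^{(\alpha,\beta)}(1-2y/\beta)\to\mathcal L_n^{(\alpha)}(y)\), while
the right-hand side of \eqref{eq:sharp} tends to \(A_\alpha^2\). This
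gives \(|\mathcal L_n^{(\alpha)}(y)|\le A_\alpha\), with equality for
\(n=0\), \(y=\alpha\).

For \(z>0\), the limit
\(n^{-\alpha}L_n^{(\alpha)}(z^2/(4n))\to(z/2)^{-\alpha}J_\alpha(z)\) as
\(n\to\infty\) \cite[Theorem~8.1.3]{Szego1975} shows that
\(\mathcal L_n^{(\alpha)}(z^2/(4n))\to J_\alpha(z)\). The Bessel bound
follows.
\end{proof}

Both statements were formulated in \cite[Section~11]{Li2026}, where the
second was verified for \(\alpha\ge3\).

\section{Discussion and open problems}\label{sec:discussion}

The proof of Theorem~\ref{thm:monotone} uses little about Jacobi
polynomials. Apart from the reflection, which only fixes a sign, it
needs a system of the form \eqref{eq:ladder} with \(a'>0\) and \(b\) a
positive constant, together with solutions that vanish at both ends.

The method bounds the maximum without locating it. It therefore does not
replace Li's theorem that the maximum lies on an outermost lobe
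\cite[Theorem~1.2]{Li2026}, nor the results of that paper for negative
parameters. Corollary~\ref{cor:laguerre} is the limiting case of the
lowest-row dominance conjecture of \cite[Section~11]{Li2026}, according
to which the largest entry of the discrete Laguerre propagator
\(\e^{-\ii tH_\alpha}\), in modulus, lies in row zero. The conjecture
itself is not settled here: it fixes \(x\) and varies \(n\) and
\(\beta\), whereas our comparison fixes \(\beta\) and moves \(x\). A
discrete counterpart of \eqref{eq:quadratic} for Meixner functions would
be a natural way to approach it.

\end{document}
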